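\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}

\title{Recursive freeness of line arrangements is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An arrangement is recursively free if it can be reached from the empty one by adding and deleting hyperplanes without ever losing freeness. Not every free arrangement has this property, so one would like to know which ones do.

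We show that the question is NP-hard, already for free line arrangements over finite fields. We also locate the point where the difficulty begins. A free arrangement over $\bF_q$ whose largest exponent is at least $q-2$ is recursively free. When the largest exponent is $q-3$, this fails and the problem is NP-hard. The proof constructs free arrangements whose possible additions and deletions are exactly those of disjoint collinear triples in a prescribed subset of a cubic curve.
\end{abstract}

\maketitle

\section{Introduction}

Terao's addition-deletion theorem (Theorem \ref{ad}) is the basic tool for constructing free arrangements. The arrangements that it produces from the empty one are called \emph{recursively free}. For a long time no other free arrangement was known. Cuntz and Hoge \cite{CH} found the first, with 27 planes in $\bC^3$. Abe, Kawanoue and Nozawa \cite{AKN}, and independently Cuntz, found one with 13 planes, and 13 is the minimum over $\bC$; see \cite{AKN,ACKN}. The minimality is proved by classifying the free arrangements of at most 12 planes.

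These results leave the problem of recognizing the recursively free arrangements among the free ones. In rank three, freeness itself can be tested efficiently by linear algebra, and a single addition or deletion is tested by counting points on a line. Our purpose is to show that no efficient test for recursive freeness can be expected.

We regard a central arrangement in dimension three as a set of lines in the projective plane. Our arrangements are defined over finite fields, but the lines used to add and delete may be defined over any extension field. The main theorem is as follows.

\begin{thm}\label{Main}\leavevmode
\begin{enumerate}
\item Let $\cA$ be a free line arrangement over $\bF_q$ with $\exp(\cA)=(1,d_1,d_2)$. If $\max(d_1,d_2)\geq q-2$, then $\cA$ is recursively free.
\item Let $p>3888$ be a prime with $p\equiv1\pmod 3$, and let $q=p^\ell$ with $\ell\geq33$. There is a free line arrangement over $\bF_q$ with exponents $(1,q-3,q-3)$ which is not recursively free.
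\item Given $q$ in unary and a free line arrangement over $\bF_q$, it is NP-hard to decide whether the arrangement is recursively free. This remains true if the largest exponent is required to be $q-3$. The problem lies in PSPACE.
\end{enumerate}
\end{thm}

The reduction in (3) is a polynomial time many-one reduction. It therefore also limits the obstructions to recursive freeness that one can hope to find.

\begin{cor}
Unless $\mathrm{NP}=\mathrm{coNP}$, there is no system of certificates, of polynomial size and checkable in polynomial time, which detects exactly the free line arrangements over finite fields that are not recursively free.
\end{cor}

Parts (2) and (3) come from one construction. For a subset $Y$ of an abelian group, a \emph{packing} of $Y$ is a set of pairwise disjoint three-element subsets of $Y$, each with sum zero.

\begin{thm}\label{Real}
Let $m\geq3$, let $p>243m^2$ be a prime with $p\equiv1\pmod3$, and let $\omega\in\bF_p$ be a primitive third root of unity. Let $Y\subset\bF_p$ satisfy
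$$
|Y|=3m,\qquad \sum_{y\in Y}y=0,\qquad Y\cap\omega Y=\emptyset .
$$
For $q=p^\ell$ with $\ell\geq33$, one can construct in time polynomial in $q$ a free line arrangement $\cA_Y$ over $\bF_q$ with exponents $(1,q-m,q-3)$ and the following properties.
\begin{enumerate}
\item $\cA_Y$ is recursively free if and only if $Y$ has a packing with $m-2$ triples.
\item If there is no such packing, then the free arrangements reachable from $\cA_Y$ by additions and deletions correspond bijectively, preserving inclusions, to the packings of $Y$.
\end{enumerate}
\end{thm}

The characteristic grows with the input in our reduction, and we do not obtain hardness over $\bC$ or in a fixed characteristic. Nor do we decide Terao's conjecture that freeness depends only on the intersection lattice, either over $\bC$ or for recursively free arrangements. That conjecture was recently disproved over $\bF_{121}$ by Tsujie \cite{Ts}, and verified for at most 20 complex lines by Anghel and Stan \cite{AS}.

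The closest earlier work over finite fields is that of Ziegler \cite{Z}, Yoshinaga \cite{Y} and Abe \cite{A}. Yoshinaga proved that an arrangement covering all rational points of the plane is free. Like these authors we use the Frobenius derivation, and we study the points which are left uncovered. To prescribe them, we first solve the covering problem with signed multiplicities and then remove the negative lines by local exchanges. This strategy comes from design theory; see Graver and Jurkat \cite{GJ} and Keevash \cite{K}. Encoding zero sums as collinear triples on a cubic is also a known device \cite{GO}.

The paper is organized as follows. In \S\ref{prel} we relate freeness to the uncovered points. In \S\ref{add} we prove Theorem \ref{Main} (1) and the PSPACE bound. In \S\ref{weights} and \S\ref{constr} we prove Theorem \ref{Real}. In \S\ref{ex} we deduce the rest of Theorem \ref{Main}.

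\section{Preliminaries}\label{prel}

Our general reference is \cite{OT}. Let $\bK$ be any algebraically closed field containing $\bF_q$, and put $S=\bK[x,y,z]$. For a finite set $\cA$ of lines $H=\{\alpha_H=0\}$ in $\bP^2_{\bK}$, set $Q=\prod_{H\in\cA}\alpha_H$ and
$$
D(\cA)=\{\theta\in S\partial_x\oplus S\partial_y\oplus S\partial_z\mid
\theta(\alpha_H)\in S\alpha_H\ \text{for all}\ H\in\cA\}.
$$
This is a reflexive module, graded by the degree of the coefficients. If it is free, then $\cA$ is \emph{free}, and the degrees of a homogeneous basis form $\exp(\cA)$. If $\cA\neq\emptyset$, the Euler derivation $\theta_E$ generates a direct summand of $D(\cA)$. In the free case we then have $\exp(\cA)=(1,d_1,d_2)$ with $1+d_1+d_2=|\cA|$. For any line $H$, let $n_{\cA,H}$ be the number of points in which $H$ meets the lines of $\cA\setminus\{H\}$.

\begin{thm}[{Addition-deletion, \cite{T}, \cite[Theorems 4.46 and 4.51]{OT}}]\label{ad}
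Let $\cA$ be free with $\exp(\cA)=(1,d_1,d_2)$.
\begin{enumerate}
\item For $H\notin\cA$, the arrangement $\cA\cup\{H\}$ is free if and only if $n_{\cA,H}\in\{d_1+1,d_2+1\}$. If $n_{\cA,H}=d_1+1$, its exponents are $(1,d_1,d_2+1)$.
\item For $H\in\cA$ and $|\cA|\geq2$, the arrangement $\cA\setminus\{H\}$ is free if and only if $n_{\cA,H}\in\{d_1+1,d_2+1\}$. If $n_{\cA,H}=d_1+1$, its exponents are $(1,d_1,d_2-1)$.
\end{enumerate}
\end{thm}

\begin{defn}
A \emph{free path} is a finite sequence of free arrangements, each obtained from the previous one by adding or deleting one line. An arrangement is \emph{recursively free} if a free path joins it to $\emptyset$.
\end{defn}

Points and lines defined over $\bF_q$ are called \emph{rational}, and so are arrangements and paths which use only rational lines. For a rational arrangement $\cA$, let $Z(\cA)$ be the set of rational points on no line of $\cA$. For a rational line $H$, put
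$$
s_{\cA,H}=q+1-n_{\cA,H}.
$$
This is the number of rational points of $H$ on no other line of $\cA$. If $H\notin\cA$, it equals $|H\cap Z(\cA)|$.

\begin{defn}
A nonempty free rational arrangement has \emph{type} $(a,b)$ if its exponents are $(1,q-a,q-b)$. The pair is unordered.
\end{defn}

If $\cA$ has type $(a,b)$, then Terao's factorization theorem and the point count over $\bF_q$ \cite[Theorems 4.137 and 2.69]{OT} give
\begin{equation}\label{count}
|\cA|=2q+1-a-b,\qquad |Z(\cA)|=ab.
\end{equation}
By Theorem \ref{ad}, adding or deleting a rational line $H$ preserves freeness if and only if
\begin{equation}\label{move}
s_{\cA,H}\in\{a,b\}.
\end{equation}
If $s_{\cA,H}=a$, the new type is $(a,b-1)$ for an addition and $(a,b+1)$ for a deletion.

The Frobenius derivation $\theta_q=x^q\partial_x+y^q\partial_y+z^q\partial_z$ belongs to $D(\cA)$ for every rational $\cA$. The next lemma is the usual Bourbaki sequence of this derivation.

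\begin{lem}\label{seq}
Let $\cA$ be a rational arrangement of $n\geq1$ lines, let $M=D(\cA)/S\theta_E$, and let $I\subset S$ be the homogeneous ideal of $Z(\cA)$. There is an exact sequence
$$
0\longrightarrow S(-q)\xrightarrow{\ \theta_q\ }M\xrightarrow{\ \delta\ }I(q+1-n)\longrightarrow0 .
$$
\end{lem}

\begin{proof}
Put $\delta(\theta)=\det(\theta_E,\theta_q,\theta)/Q$, which is a polynomial by \cite[Proposition 4.12]{OT}. The $2\times2$ minors of $(\theta_E,\theta_q)$ define the reduced set of rational points. In particular they have no common factor, so the kernel of $\delta$ on $M$ is $S\theta_q$.

We compute the image locally. Outside the lines of $\cA$ it is generated by those minors. Let $P$ be a point of a line $H\in\cA$. Choose a rational point $v\neq P$ of $H$, and let $\partial_v$ be the constant derivation in the direction $v$. Then $\theta=(Q/\alpha_H)\partial_v$ lies in $D(\cA)$. Up to a nonzero scalar, $\det(\theta_E,\theta_q,\partial_v)$ is the product of the equations of the $q+1$ rational lines through $v$. Hence $\delta(\theta)$ is the product of those other than $\alpha_H$, and it does not vanish at $P$.

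So the associated sequence of sheaves is exact. Since $M$ is reflexive and line bundles on $\bP^2$ have no first cohomology, taking sections in all degrees proves the lemma.
\end{proof}

\begin{prop}\label{ci}
Let $\cA$ be a nonempty rational arrangement with $Z(\cA)\neq\emptyset$. Then $\cA$ is free of type $(a,b)$ if and only if $|\cA|=2q+1-a-b$ and the ideal of $Z(\cA)$ is generated by two coprime forms of positive degrees $a$ and $b$.
\end{prop}

\begin{proof}
If $\cA$ is free of type $(a,b)$, then $\delta$ maps a basis of $M$ to two generators of $I$, of degrees $a$ and $b$. They are nonconstant and coprime because $I$ has height two.

Conversely, let $I=(f_1,f_2)$, and choose homogeneous $\theta_i\in M$ with $\delta(\theta_i)=f_i$. Their degrees are $q-b$ and $q-a$. The element $f_2\theta_1-f_1\theta_2$ has degree $q$ and lies in $\ker\delta$, so it equals $c\theta_q$ with $c\in\bK$. If $c=0$, the sequence of Lemma \ref{seq} splits. This is impossible, since $M$ is reflexive and $I$ is not. Thus $c\neq0$, and $\theta_1,\theta_2$ generate the rank two module $M$. They are therefore a basis.
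\end{proof}

\section{Addition to rational arrangements}\label{add}

In this section, we prove Theorem \ref{Main} (1) and show that lines which are not rational are never needed.

\subsection{Addition of rational lines}

\begin{prop}\label{large}
Let $\cA$ be free of type $(a,b)$ with $\min(a,b)\leq2$. Then a rational free path joins $\cA$ to $\emptyset$.
\end{prop}

\begin{proof}
We use induction on $|Z(\cA)|$. Suppose that $Z(\cA)=\emptyset$. Then $ab=0$, and $s_{\cA,H}=0$ for every rational $H\notin\cA$. By \eqref{move} we can add all remaining rational lines one at a time. The arrangement of all rational lines is in turn reached from $\emptyset$ by additions: take the $q+1$ lines through one point first, after which each new line has $n_{\cA,H}=q+1$.

Suppose that $Z=Z(\cA)\neq\emptyset$. By Proposition \ref{ci} we may assume that $1\leq a\leq b$ and that $Z$ is cut out by coprime forms $f_1,f_2$ of degrees $a,b$. It suffices to find a rational line containing exactly $a$ or exactly $b$ points of $Z$. Adding it decreases $|Z|$ and does not increase $\min(a,b)$.

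If $a=b=1$, take any rational line through the point $Z$. If $a=1<b$, take the line $f_1=0$. If $a=2$, take a line $H$ through two points of $Z$. If $H$ is not a component of $f_1=0$, it contains exactly two points of $Z$. Otherwise $f_1$ is a product of two linear forms, each vanishing on at most $b$ points of $Z$. Since $|Z|=2b$, the line $H$ contains exactly $b$ of them.
\end{proof}

This proves Theorem \ref{Main} (1).

\subsection{Addition of other lines}

\begin{lem}\label{irr}
Let $\cA$ be free of type $(a,b)$ with $1\leq a,b<q$. Suppose that $\cA\cup\{L\}$ is free for a line $L$ which is not rational. Then, after exchanging $a$ and $b$ if necessary, $Z(\cA)$ is partitioned by $b$ rational lines, each containing exactly $a$ of its points.
\end{lem}

\begin{proof}
By Theorem \ref{ad} we may assume $n_{\cA,L}=q+1-a$. This is less than $|\cA|$, so $L$ passes through an intersection point $P$ of $\cA$. It passes through no other, since it contains at most one rational point. Hence exactly $q-a$ lines of $\cA$ avoid $P$, and $q+1-b$ contain $P$.

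The remaining $b$ rational lines through $P$ partition $Z(\cA)$. Each has $q$ rational points other than $P$, of which at most $q-a$ are covered by $\cA$. So each contains at least $a$ points of $Z(\cA)$, and equality holds by \eqref{count}.
\end{proof}

\begin{cor}\label{rat}
A recursively free rational arrangement is joined to $\emptyset$ by a rational free path.
\end{cor}

\begin{proof}
Follow a free path to $\emptyset$. If it is not rational, let $\cB$ be the arrangement just before the first step which adds a line that is not rational. If $\cB$ is empty or its lines are concurrent, delete them in any order. If $Z(\cB)=\emptyset$, use Proposition \ref{large}. Otherwise Lemma \ref{irr} applies. Its $b$ lines can be added one at a time by \eqref{move}, and then Proposition \ref{large} applies.
\end{proof}

A rational arrangement is described by $q^2+q+1$ bits. A nondeterministic machine can follow a rational free path from $\emptyset$, storing only the current arrangement and its exponents and checking each step by Theorem \ref{ad}. By Savitch's theorem, the problem in Theorem \ref{Main} (3) lies in PSPACE.

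\section{Realization of weight functions}\label{weights}

In this section, we construct sets of lines which cover certain points a prescribed number of times. Let $p\geq11$ be a prime, put $F=\bF_p$, and fix $R\subset F$ with $|R|\geq2$. We identify a non-vertical affine line $y=\lambda x+c$ with the function $L(x)=\lambda x+c$. Thus constants are horizontal lines. We denote by $[L]$ the indicator function of $L$ on $R\times F$ or on $R\times\bF_q$, according to the context.

\subsection{Realization with signs}

\begin{lem}\label{signed}
Let $f\colon R\times F\to\{0,\ldots,p-1\}$ be such that $\sum_yf(x,y)$ is independent of $x\in R$. Suppose that $f$ is congruent modulo $p$ to an integer combination of the $[L]$, where $L$ runs over the non-vertical lines defined over $F$. Then $f=\sum_L\nu(L)[L]$ with integers $\nu(L)$ such that $\sum_L|\nu(L)|\leq9p^4$ and $\nu(L)\geq0$ for all horizontal $L$.
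\end{lem}

\begin{proof}
Choose $g=\sum\nu_0(L)[L]\equiv f$ with $0\leq\nu_0(L)<p$, and put $h=(g-f)/p$. Each point lies on $p$ non-vertical lines, so $0\leq h<p$. The sum $\sigma=\sum_yh(x,y)$ is independent of $x$ and less than $p^2$.

For $P=(x,y)$ put $P_0=(x,0)$. The function $\sum_{L\ni P}[L]$ is $p$ at $P$, is $0$ at the other points with the same first coordinate, and is $1$ elsewhere. Hence
$$
f=g-p\sigma[0]-\sum_{P\in R\times F}h(P)\Bigl(\sum_{L\ni P}[L]-\sum_{L\ni P_0}[L]\Bigr).
$$
Here each coefficient has absolute value at most $p+p^2+2p^3\leq3p^3$, and the absolute values have sum at most $2p^3+2p^4\leq3p^4$. Now add $3p^3$ times the zero function $\sum_{c\in F}([c]-[x+c])$.
\end{proof}

\subsection{Realization by distinct lines}

The lines through $X=(0:1:0)$, including the line at infinity, are called \emph{vertical}.

\begin{prop}\label{embed}
Let $f$ be as in Lemma \ref{signed}, and let $q=p^\ell$ with $\ell\geq33$. There is a set $\cT$ of non-vertical rational lines with the following properties.
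\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\sum_{L\in\cT}[L]$ equals $f$ on $R\times F$, and equals $1$ on $R\times(\bF_q\setminus F)$.
\item Each $L\in\cT$ contains at most one point of $R\times F$.
\item Every rational vertical line other than the lines $x=\xi$ with $\xi\in R$ meets $\cT$ in at most $|\cT|-(p-2)$ points.
\end{enumerate}
\end{prop}

\begin{proof}
Write $f=\sum_{i\in I}[L_i]-\sum_{j\in J}[L_j]$ by Lemma \ref{signed}, with disjoint index sets and with repetitions of lines allowed. Then $|I|+|J|\leq9p^4$, no $L_i$ with $i\in I$ equals an $L_j$ with $j\in J$, and no $L_j$ with $j\in J$ is horizontal. The function required in (i) is
\begin{equation}\label{start}
\sum_{i\in I}[L_i]-\sum_{j\in J}[L_j]+\sum_{c\in\bF_q\setminus F}[c].
\end{equation}
We rewrite it using two identities on $R\times\bF_q$. For any $L$, any $c,w\in\bF_q$ and any $s\in F\setminus R$, we have
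\begin{align}
\sum_{t\in F}[L+tw]&=\sum_{t\in F}[L+(x-t)w],\label{T1}\\
\sum_{t\in F^*}[c+tw]&=\sum_{t\in F^*}[c+t(x-s)w].\label{T2}
\end{align}
Both follow by reindexing the sum for each fixed $x\in R$.

Let $\bF_q=F(\tau)$ and $V=\langle1,\tau,\ldots,\tau^{16}\rangle_F$. Identify the $F$-vector space $V/F$ with $F\oplus(\bF_{p^5})^3$. Any four of the $p^5$ vectors $(1,t,t^2,t^3)$, $t\in\bF_{p^5}$, are linearly independent. Since $p^5\geq9p^4+p$, we can choose elements $u_k\in V$, indexed by $k\in I\sqcup J\sqcup(F\setminus R)$, any four of which are independent modulo $F$.

\medskip
\noindent\textbf{Step 1.} \emph{Exchanging the lines $L_k$.}

For $k\in I\sqcup J$ and $s\in F$ put $L_{k,s}=L_k+(x-s)u_k$. By \eqref{T1},
$$
[L_k]=\sum_{s\in F}[L_{k,s}]-\sum_{t\in F^*}[L_k+tu_k].
$$
Substitute this into \eqref{start}. The line $L_{k,s}$ meets $F\times F$ only at $(s,L_k(s))$, and $L_k+tu_k$ does not meet it.

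\medskip
\noindent\textbf{Step 2.} \emph{Cancelling at the points of $R\times F$.}

Fix $s\in R$. Since $f\geq0$, there is an injection $j\mapsto i$ from $J$ to $I$ with $L_i(s)=L_j(s)$. For such a pair, put $N=L_{i,s}$ and $N'=L_{j,s}$. Then $N'=N+(x-s)w$ with $w\equiv u_j-u_i\pmod F$. By \eqref{T1} we have $\sum_t[N+tw]=\sum_t[N'+tw]$, that is,
$$
[N]-[N']=\sum_{t\in F^*}[N'+tw]-\sum_{t\in F^*}[N+tw].
$$
Make this substitution for all $s\in R$ and $j\in J$. For $x\in F$ we have, modulo $F$,
\begin{equation}\label{values}
N(x)+tw\equiv(x-s-t)u_i+tu_j,\qquad N'(x)+tw\equiv-tu_i+(x-s+t)u_j.
\end{equation}
So the new lines do not meet $F\times F$.

\medskip
\noindent\textbf{Step 3.} \emph{Removing the negative terms.}

Three kinds of lines now occur with a negative sign. To each such line $G$ we attach a set $E_G\subset V\setminus F$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
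\item $G=L_i+tu_i$ with $i\in I$ and $t\in F^*$. Put $E_G=tu_i+F$.
\item $G=L_{j,s}$ with $j\in J$ and $s\in F\setminus R$. Put $E_G=G(F\setminus\{s\})$.
\item $G=N+tw$ as in Step 2, with $t\in F^*$. Put $E_G=G(F)$.
\end{enumerate}
In each case, $\sum_{c\in E_G}[c]$ is a sum of indicator functions of lines, one of which is $G$. In (a) these are the lines $G+c$ with $c\in F$. In (b) they are given by \eqref{T2}. In (c) they are the lines $G+c\lambda$ with $c\in F$, where $\lambda\neq0$ is the slope of $G$. Over $R$ all these lines take their values in $E_G$, so they avoid $R\times F$.

We claim that the sets $E_G$ are pairwise disjoint. Modulo $F$, each of their elements is a combination of one or two of the $u_k$, and this expression is unique. A nonzero multiple of a single $u_i$ with $i\in I$ occurs only in (a), and determines $G$. A combination involving both $u_i$ and $u_j$ occurs only in (c). It determines $i$, $j$ and $t$ by \eqref{values}. It also determines $s$, since the distinct lines $L_i$ and $L_j$ meet only once. Finally, an element congruent to $tu_j$ with $j\in J$ occurs in (b) or (c). In either case it is
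$$
L_{j,s}(s+t)=L_j(s+t)+tu_j.
$$
As $L_j$ is not horizontal, this element determines $j$, $t$ and $s$, and hence $G$. The claim follows.

We can therefore cancel each negative term $-[G]$ against its own part $\sum_{c\in E_G}[c]$ of the last sum in \eqref{start}. The result is a sum with positive signs only. It still contains the horizontal lines $c$ with $c\notin V$, and those with $c\in F^*u_\xi$ for $\xi\in F\setminus R$.

\medskip
\noindent\textbf{Step 4.} \emph{Creating intersections on the other vertical lines.}

For each $\xi\in F\setminus R$, replace the horizontal lines $tu_\xi$, $t\in F^*$, by the lines $t(x-\xi)u_\xi$. By \eqref{T2} the sum is unchanged. Next put
$$
v_k=\tau^{16+k}\quad(1\leq k\leq4),\qquad w_1=w_2=1,\qquad w_3=w_4=\tau^{16}.
$$
For each $k$, replace the horizontal lines $c\in v_k+V$ by the lines $w_kx+c$. Since $w_kR\subset V$, the sum is again unchanged. Let $\cT$ be the resulting list of lines.

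\medskip
\noindent\textbf{Step 5.} \emph{Verifying} (i)--(iii).

Properties (i) and (ii) hold by construction. As $|R|\geq2$, each line in the list contains a point of $R\times(\bF_q\setminus F)$, where the sum is $1$. So no line is repeated.

We check (iii). The set $\cT$ contains every horizontal line $c$ with $c\notin V\cup\bigcup_k(v_k+V)$. There are at least $p$ of these, and they meet the line at infinity in one point. For $\xi\in F\setminus R$, the $p-1$ lines $t(x-\xi)u_\xi$ meet $x=\xi$ in one point.

Let $\xi\in\bF_q\setminus F$. There is $w\in\{1,\tau^{16}\}$ with $w\xi\notin V$. Indeed, if $\xi\in V\setminus F$, then $\tau^{16}\xi$ is a polynomial in $\tau$ of degree between $17$ and $32<\ell$. Let $k\neq k'$ be the two indices with $w_k=w_{k'}=w$, and put $v_0=0$. Suppose that
$$
v_k+w\xi\equiv v_l,\qquad v_{k'}+w\xi\equiv v_{l'}\pmod V
$$
for some $l,l'\in\{0,\ldots,4\}$. Then $l\neq k$ and $v_l-v_k\equiv v_{l'}-v_{k'}$. The coefficient of $v_k$ is $-1$ on the left and $0$ or $1$ on the right, a contradiction. So for one of the two indices, say $k$, all horizontal lines $c\in v_k+w\xi+V$ belong to $\cT$. On $x=\xi$, each of the $|V|$ lines $wx+c$ with $c\in v_k+V$ meets one of them. This proves (iii).
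\end{proof}

\section{Construction of $\cA_Y$}\label{constr}

In this section, we prove Theorem \ref{Real}. We keep its notation and put $F=\bF_p$. Let $C$ be the irreducible cubic $y^3=xz^2$. Its affine points are the points $(y^3,y)$, and three distinct ones are collinear if and only if their parameters $y$ have sum zero. The line through such a triple is called its \emph{chord}. Put
$$
Z_Y=\{(y^3,y)\mid y\in Y\}.
$$

\subsection{Auxiliary triples}

\begin{lem}\label{aux}
There is a set $Y_0$ with $Y\subset Y_0\subset F$ and $|Y_0|=9m$ such that $Y_0$, $\omega Y_0$ and $\omega^2Y_0$ are disjoint, and such that each of $Y_0\setminus Y$, $\omega Y_0$ and $\omega^2Y_0$ is a disjoint union of triples with sum zero.
\end{lem}

\begin{proof}
Consider the bipartite graph on two copies of $\bZ/m\bZ$ in which the left vertex $i$ is joined to the right vertices $i$, $i+1$ and $i+2$. It is simple, cubic, connected and vertex-transitive. The edge connectivity of a connected vertex-transitive graph equals its degree \cite[Lemma 3.3.3]{GR}. Hence, for distinct edges $e$ and $e'$, some cycle contains $e$ and avoids $e'$.

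Label the $3m$ edges by the elements $y_e$ of $Y$. Introduce unknowns $g_e\in F$, and put $h_e=-y_e-g_e$. We require that the three $g_e$ at each left vertex have sum zero, and that the three $h_e$ at each right vertex have sum zero. This linear system is solvable, because the graph is connected and $\sum y_e=0$. Alternating signs along a cycle solve the homogeneous system. So, for $e\neq e'$, we can vary $g_e$ among the solutions while keeping $g_{e'}$ fixed.

We want the $27m$ quantities $\omega^ky_e$, $\omega^kg_e$, $\omega^kh_e$ to be distinct. This excludes at most $3(9m)^2<p$ affine equations. None of them holds identically on the space of solutions. For equations among the $y_e$ this is our assumption on $Y$. For the others it follows from the preceding paragraph and from $\omega^k\neq-1$. Fewer than $p$ proper affine subspaces cannot cover an affine space over $F$, so a suitable solution exists. It can be found by fixing the free parameters one at a time.

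Let $Y_0$ consist of all $y_e$, $g_e$ and $h_e$. The triples at the vertices partition $Y_0\setminus Y$. The triples $\omega^k\{y_e,g_e,h_e\}$ partition $\omega^kY_0$.
\end{proof}

\subsection{Lines of $\cA_Y$}

Put $R=\{y^3\mid y\in Y_0\}$, so that $|R|=9m$. The points of $C$ in $R\times F$ are those with parameter in $Y_0\cup\omega Y_0\cup\omega^2Y_0$, three over each $x\in R$. Let $K_1,\ldots,K_{8m}$ be the chords of the triples in Lemma \ref{aux}. They are not vertical, since the elements of each triple have distinct cubes. On $R\times F$ define
$$
f=1-\mathbf 1_C+\sum_{k=1}^{8m}[K_k],
$$
where $\mathbf 1_C$ is the indicator function of $C$. Then $0\leq f\leq8m+1<p$, the zero set of $f$ is $Z_Y$, and $\sum_yf(x,y)=p+8m-3$ for every $x\in R$.

\begin{lem}
The function $f$ satisfies the hypotheses of Lemma \ref{signed}.
\end{lem}

\begin{proof}
Since $1=\sum_{c\in F}[c]$, it remains to express $\mathbf 1_C$ modulo $p$. For $x\in R$, the $k$-th power sum $P_k(x)$ of the three roots of $y^3=x$ is $3x^{k/3}$ if $3$ divides $k$, and $0$ otherwise. It is a polynomial of degree at most $k$. We look for $\nu_0\colon F^2\to F$ such that
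$$
\sum_{\lambda,c\in F}\nu_0(\lambda,c)(\lambda x+c)^k=P_k(x)\qquad(0\leq k\leq p-1).
$$
The binomial coefficients involved are nonzero in $F$. So comparing coefficients of $x$ prescribes each moment $\sum\nu_0(\lambda,c)\lambda^ic^j$ with $i+j\leq p-1$ exactly once. These monomials are linearly independent functions on $F^2$, and hence $\nu_0$ exists.

Every function $\varphi\colon F\to F$ is a polynomial of degree at most $p-1$. Thus
$$
\sum_{\lambda,c\in F}\nu_0(\lambda,c)\varphi(\lambda x+c)=\sum_{y^3=x}\varphi(y)\qquad(x\in R).
$$
Taking for $\varphi$ the indicator function of each point gives $\sum\nu_0(L)[L]\equiv\mathbf 1_C$.
\end{proof}

\begin{defn}
Let $\cT$ be given by Proposition \ref{embed} for this $f$. The arrangement $\cA_Y$ consists of $\cT$ and of all rational vertical lines except the lines $x=\xi$ with $\xi\in R$.
\end{defn}

Every step of the construction is linear algebra or an enumeration of size polynomial in $q$.

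\subsection{Freeness of $\cA_Y$}

\begin{prop}\label{free}
The arrangement $\cA_Y$ is free of type $(3,m)$, and $Z(\cA_Y)=Z_Y$. Moreover, $s_{\cA_Y,H}>m$ for every $H\in\cA_Y$.
\end{prop}

\begin{proof}
The vertical lines of $\cA_Y$ cover exactly the rational points outside $R\times\bF_q$. So Proposition \ref{embed} (i) gives $Z(\cA_Y)=Z_Y$. Summing (i) over one value of $x$ gives $|\cT|=q+8m-3$. Hence
$$
|\cA_Y|=(q+8m-3)+(q+1-9m)=2q+1-3-m.
$$

The polynomial $\prod_{c\in Y}(y-c)$ has no term of degree $3m-1$. The integers $3i+j$ with $i,j\geq0$ and $i+j\leq m$ are all integers from $0$ to $3m$ except $3m-1$. So this polynomial equals $G(y^3,y,1)$ for a form $G$ of degree $m$ in which $x^m$ has coefficient $1$. The curves $C$ and $G=0$ have no common component, and both contain the $3m$ points of $Z_Y$. By B\'ezout's theorem, $Z_Y$ is their reduced complete intersection. Proposition \ref{ci} shows that $\cA_Y$ is free of type $(3,m)$.

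If $H\in\cT$, then (i) and (ii) give $s_{\cA_Y,H}\geq|R|-1>m$. If $H$ is vertical, then (iii) gives
$$
s_{\cA_Y,H}\geq q-|\cT|+p-2=p+1-8m>m.\qedhere
$$
\end{proof}

\subsection{Recursive freeness of $\cA_Y$}

For a packing $\cP$ of $Y$, let $\cA_{\cP}$ be the union of $\cA_Y$ and the chords of the triples in $\cP$. When these chords are added one at a time, each covers exactly three uncovered points. By \eqref{move}, $\cA_{\cP}$ is free of type $(3,m-|\cP|)$, and a free path joins it to $\cA_Y$. If some packing has $m-2$ triples, then $\cA_Y$ is recursively free by Proposition \ref{large}.

Assume now that every packing has at most $m-3$ triples. Fix a packing $\cP$ and put $b=m-|\cP|\geq3$. We determine the lines which can be added to or deleted from $\cA_{\cP}$ without losing freeness.

A line contains at most three points of $C$. By \eqref{move}, a rational line can therefore be added only if it contains exactly three points of $Z(\cA_{\cP})$. It is then the chord of a triple which extends $\cP$ to a larger packing.

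If a line which is not rational could be added, Lemma \ref{irr} would partition $Z(\cA_{\cP})$ into collinear triples. This would give a packing with $m$ triples, contrary to our assumption.

Let $H\in\cA_Y$. Each chord meets $H$ in one point, so Proposition \ref{free} gives
$$
s_{\cA_{\cP},H}\geq s_{\cA_Y,H}-|\cP|>b\geq3.
$$
By \eqref{move}, $H$ cannot be deleted. Thus only the chords of $\cP$ can be deleted, and this gives a smaller packing.

It follows that the arrangements joined to $\cA_Y$ by free paths are exactly the $\cA_{\cP}$. None of them is empty, so $\cA_Y$ is not recursively free. This completes the proof of Theorem \ref{Real}.

\section{Free arrangements which are not recursively free}\label{ex}

In this section, we apply Theorem \ref{Real} to sets of integers. Let $Y$ be a set of $3m\geq9$ nonzero integers with sum zero and with absolute values at most $B$. Let $p\equiv1\pmod3$ be a prime with
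\begin{equation}\label{prime}
p>\max(3B^2,243m^2).
\end{equation}
Reduction modulo $p$ is injective on $Y$ and does not change its packings. For $y,y'\in Y$ we have $0<y^2+yy'+y'^2<p$, so $y\not\equiv\omega y'$. Hence Theorem \ref{Real} applies to the reduction of $Y$.

\subsection{Example with exponents $(1,q-3,q-3)$}

Take
$$
Y=\{1,2,3,4,5,6,7,8,-36\}.
$$
Then $m=3$, no triple has sum zero, and \eqref{prime} reads $p>3888$. The arrangement $\cA_Y$ is free with exponents $(1,q-3,q-3)$, and every addition or deletion of a line destroys its freeness. This proves Theorem \ref{Main} (2).

\subsection{NP-hardness}

We use the following result on numerical matching with distinct integers.

\begin{thm}[Hulett--Will--Woeginger \cite{HWW}]
The following problem is NP-hard, even when the integers are written in unary. Given distinct positive integers $a_i,b_i,c_i$ $(1\leq i\leq r)$ with $\sum a_i+\sum b_i=\sum c_i$, decide whether they can be partitioned into $r$ triples $\{a_i,b_j,c_k\}$ with $a_i+b_j=c_k$.
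\end{thm}

Given an instance, let $W$ be four times its largest integer, and put
$$
Y=Y^{(0)}\cup Y^{(1)}\cup Y^{(2)},\qquad
Y^{(e)}=\{10^eW+a_i,\ \ 3\cdot10^eW+b_i,\ \ -4\cdot10^eW-c_i\mid1\leq i\leq r\}.
$$
This is a set of $3m$ nonzero integers with sum zero, where $m=3r$, and we may take $B=401W$.

If three elements of $Y$ have sum zero, then so do their coefficients of $W$. Consider those of the three elements for which $e$ is smallest. They give a sum of one, two or three terms from $\{1,3,-4\}$ which is divisible by $10$. The only such sum is $1+3-4$. So the triples of $Y$ with sum zero are exactly the triples within a single $Y^{(e)}$ which come from a relation $a_i+b_j=c_k$.

If the instance has a solution, then $Y$ has a packing with $m$ triples, and hence one with $m-2$. If it has none, a packing contains at most $r-1$ triples from each $Y^{(e)}$, and so at most $m-3$ in all.

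By the prime number theorem for arithmetic progressions, there is a prime $p\equiv1\pmod3$ of size $O(W^2)$ satisfying \eqref{prime}, and it can be found by direct search. Put $q=p^{33}$. Theorem \ref{Real} produces, in polynomial time, a free arrangement $\cA_Y$ over $\bF_q$ with largest exponent $q-3$. It is recursively free if and only if the instance has a solution. The proof of Theorem \ref{Main} is complete.

\end{document}
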